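# One-sided inverses in monoid algebras and Kaplansky's theorem for monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** All monoids $M$ are found whose algebra $KM$ over a field $K$ of characteristic zero is directly finite. They are precisely the monoids that satisfy the implication
$$axb=a,\quad ayb=b\quad\Longrightarrow\quad bya=b,$$
and for these monoids $KM$ is stably finite. In particular, the algebra of a regular monoid is stably finite iff the monoid has no bicyclic subsemigroup, and the same is true for its $\ell^1$-algebra. For arbitrary monoids the bicyclic monoid is not the only obstruction: a monoid with a single idempotent is given whose algebra is not directly finite. The criterion remains valid in prime characteristic if all subgroups of $M$ are residually finite.

## 1. Introduction

In this paper, $M$ is a monoid and $KM$ is its monoid ring over a ring $K$. Rings are associative and unital. A subgroup of $M$ is a subsemigroup that is a group, and its identity need not be that of $M$. For $s,t\in M$, we write $s\le t$ if $s\in MtM$. The equivalence classes of this preorder are the *$\mathcal J$-classes* of $M$, and $\le$ induces a partial order on them. A matrix $\gamma\in M_n(KM)$ is written as $\sum_{s\in M}\gamma_ss$ with $\gamma_s\in M_n(K)$, and ${\rm supp}(\gamma):=\{s\mid\gamma_s\neq0\}$.

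*Definition.* A ring $R$ is *directly finite* if $\alpha\beta=1$ implies $\beta\alpha=1$ for all $\alpha,\beta\in R$. It is *stably finite* if all the rings $M_n(R)$ are directly finite.

*Example.* The *bicyclic monoid* is $\langle p,q\mid pq=1\rangle$. Suppose that $M$ has a subsemigroup isomorphic to it, with identity $e$. Then $(p+1-e)(q+1-e)=1$ in $KM$, whereas the opposite product is $qp+1-e$. So $KM$ is not directly finite for any $K\neq 0$.

For a square matrix $F$ over a group ring $KG$, or over $\ell^1(G)$, and a normal subgroup $N$ of $G$, let ${\rm tr}_N(F)$ be the sum of the coefficients of the elements of $N$ in the diagonal entries of $F$. We write ${\rm tr}_1$ when $N=\{1\}$.

**Theorem 1.1** (Kaplansky [5]; see also [7]). *Let $G$ be a group and $K$ be a field of characteristic zero. If $F$ is a nonzero idempotent matrix over $KG$ or over $\ell^1(G)$, then ${\rm tr}_1(F)\ne0$. Hence both algebras are stably finite.*

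The reason is that $F$ can be viewed as a matrix over the reduced $C^*$-algebra of $G$. There it is similar to a projection, and the canonical trace is faithful.

The example shows that Kaplansky's theorem fails for monoids, and the problem is to find the monoids for which it holds. Munn [8] proved that the algebra of a completely regular monoid is directly finite in characteristic zero. Steinberg [10] reduced stable finiteness to the case of groups for inverse and some more general semigroups, under additional hypotheses such as finiteness conditions on the $\mathcal J$-classes. Ceccherini-Silberstein, Coornaert and Phung [2] proved stable finiteness over all fields for the monoids that are surjunctive in the sense of [1]. As far as I know, no criterion was available in characteristic zero even for inverse monoids.

The problem is solved here for all monoids. Consider the following condition on the elements $a,b,x,y$ of $M$:
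$$axb=a\ \text{ and }\ ayb=b\quad\Longrightarrow\quad bya=b.\tag{Q}$$

- (Theorem 2.7) *Let $K$ be a field of characteristic zero. Then $KM$ is stably finite iff $KM$ is directly finite iff $M$ embeds in the multiplicative monoid of a directly finite ring iff $M$ satisfies* (Q).

- (Corollary 2.8) *These conditions hold for periodic, one-sided stable and one-sided cancellative monoids, and for all regular monoids without bicyclic subsemigroups.*

- (Proposition 2.9) *They fail for a finitely presented monoid whose only idempotent is $1$.*

The method also applies to Banach algebras and in prime characteristic.

- (Theorem 3.1) *If $M$ is regular, then $\ell^1(M)$ is stably finite iff $M$ has no bicyclic subsemigroup.*

- (Theorem 3.2) *If all subgroups of $M$ are residually finite and $K$ is any field, then $KM$ is stably finite iff $M$ satisfies* (Q).

**The structure of the proof of Theorem 2.7.** Necessity of (Q) comes from explicit one-sided inverses with three terms each (Lemma 2.1).

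For sufficiency, suppose that $\alpha\beta=1$ and $\varepsilon:=1-\beta\alpha\neq0$. Let $J$ be maximal among the $\mathcal J$-classes that meet ${\rm supp}(\varepsilon)$. Condition (Q) forces $J$ to have a Rees matrix description over a group $G$ (Lemmas 2.2 and 2.3, Theorem 2.4). The part of $\varepsilon$ supported on $J$ then gives a nonzero idempotent matrix over $KG$.

The trace of this matrix can be viewed as the index of $\alpha$ in the representation attached to $J$. That representation may have infinite rank over $KG$, so it has no character with which to compute the index. Instead, we construct a trace on the whole of $KM$ that records the behaviour of high powers of the elements of $M$ (Lemma 2.5). It shows that the index is zero (Proposition 2.6), contrary to Theorem 1.1.

The use of traces is due to Kaplansky. Passing to a maximal $\mathcal J$-class and its Rees matrix algebra is a standard method that goes back to Munn; see [8, 9]. The comparison of the powers of $st$ and $ts$ in Lemma 2.5 is familiar from the theory of conjugacy in semigroups; see [6].

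## 2. The monoids with directly finite algebras

In this section, the criterion is proved (Theorem 2.7) and applied to several classes of monoids (Corollary 2.8). We begin with the part that holds over every ring.

**The condition (Q).**

**Lemma 2.1.** *Let $a,b,x,y$ be elements of a ring $R$ such that $axb=a$ and $ayb=b$, and let $z:=x-y$.*

1. *$(1+za)(1-zb)=1$ and $(1+az)(1-bz)=1$.*
2. *If $R$ is directly finite, then $bya=b$.*

*Proof.* 1. We have $azb=a-b$. The two products are $1+z(a-b-azb)$ and $1+(a-b-azb)z$, so both equal $1$.

2. By statement 1, the elements $1+az$ and $1-zb$ are units. Since $azb=a-b$,
$$(1+az)b=a\qquad\text{and}\qquad a(1-zb)=b.$$
The first equality gives $(1+az)(b-bxb)=a-axb=0$, and so $bxb=b$. The second gives
$$(b-bya)(1-zb)=(b-bxb+byb)-byb=0,$$
and so $bya=b$. $\Box$

*Definition.* A $\mathcal J$-class is *recurrent* if it contains elements $s,t,s',t'$ such that $st=s$ and $s't'=t'$.

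**Lemma 2.2.** *Suppose that $M$ satisfies* (Q). *Then*

1. *$M$ has no bicyclic subsemigroup.*
2. *Every recurrent $\mathcal J$-class contains an idempotent.*

*Proof.* 1. Suppose that $p,q$ generate a bicyclic subsemigroup with identity $e=pq\ne qp$. Then (Q) fails for $a=p$, $y=q$ and $b=x=e$.

2. Let $st=s$ and $s't'=t'$, where the four elements lie in one $\mathcal J$-class. Write $t=xt'v$ and $s'=usy$ with $x,v,u,y\in M$. Put $a:=us$ and $b:=t'v$, so that $xb=t$ and $ay=s'$. Then
$$axb=ust=a\qquad\text{and}\qquad ayb=s't'v=b.$$
By (Q), $bya=b$. Therefore $aya=(axb)ya=axb=a$, and $s'=ay$ is an idempotent. $\Box$

**Supports of idempotent matrices.** Let $K$ be a commutative ring. A matrix $\varepsilon\in M_n(KM)$ is an idempotent iff
$$\varepsilon_s=\sum_{uv=s}\varepsilon_u\varepsilon_v\qquad\text{for all }s\in M.\tag{1}$$
Suppose that no element of ${\rm supp}(\varepsilon)$ lies strictly above a $\mathcal J$-class $J$. Since $uv\le u$ and $uv\le v$, for $s\in J$ only pairs $u,v\in J$ contribute to (1).

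**Lemma 2.3.** *Let $\varepsilon\in M_n(KM)$ be a nonzero idempotent, and let $J$ be maximal among the $\mathcal J$-classes that meet ${\rm supp}(\varepsilon)$. Then $J$ is recurrent.*

*Proof.* The set $A:=J\cap{\rm supp}(\varepsilon)$ is finite and nonempty. By (1), each element of $A$ is a product of two elements of $A$. Hence there are elements $s_k,t_{k+1}\in A$, $k\geq 0$, such that $s_k=s_{k+1}t_{k+1}$.

Choose $k<l$ with $s_k=s_l$, and put $t:=t_lt_{l-1}\cdots t_{k+1}$. Then $s_k=s_lt=s_kt$. Moreover, $s_k\le t\le t_l$, and so $t\in J$. Factoring the right-hand factors instead of the left-hand ones, we find $s',t'\in J$ with $s't'=t'$. $\Box$

**The traces $\tau_N$.** We need the following consequence of the theorems of Andersen and Rees.

**Theorem 2.4** ([3, Lemma 2.39, Theorems 2.54 and 3.5]). *Suppose that $M$ has no bicyclic subsemigroup, and let $J$ be a $\mathcal J$-class that contains an idempotent. Then there are a subgroup $G$ of $M$, sets $I$ and $\Lambda$, elements $p_{\lambda i}\in G\sqcup\{0\}$ for $\lambda\in\Lambda$ and $i\in I$, and an identification $J=I\times G\times\Lambda$ such that*
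$$(i,g,\lambda)(j,h,\mu)=(i,\,gp_{\lambda j}h,\,\mu)\qquad\text{if }p_{\lambda j}\neq0,\tag{2}$$
*and the product does not belong to $J$ if $p_{\lambda j}=0$.*

Fix such a class $J$ and a normal subgroup $N$ of $G$. Put
$$J_N:=\{(i,g,\lambda)\in J\mid gp_{\lambda i}\in N\}.$$
Let $u=(i,g,\lambda)$ and $v=(j,h,\mu)$. By (2), $uv\in J_N$ iff $gp_{\lambda j}hp_{\mu i}\in N$. Since $N$ is normal,
$$uv\in J_N\iff vu\in J_N\qquad\text{for all }u,v\in J.\tag{3}$$
Define a function on the whole monoid $M$ by the rule
$$\tau_N(s):=\begin{cases}1&\text{if }s^m\in J_N\text{ for all sufficiently large }m,\\0&\text{otherwise.}\end{cases}$$

**Lemma 2.5.**

1. *$\tau_N(st)=\tau_N(ts)$ for all $s,t\in M$.*
2. *If $s$ does not lie strictly above $J$, then $\tau_N(s)=1$ iff $s\in J_N$.*

*Proof.* 1. Suppose that $(st)^m\in J_N$ for all $m\ge k$, where $k\geq 1$. For $m\ge2k+1$, put
$$u:=(st)^ks\qquad\text{and}\qquad v:=t(st)^{m-k-1}.$$
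Then $uv=(st)^m$ and $vu=(ts)^m$. The inequalities
$$(st)^m\le u\le(st)^k\qquad\text{and}\qquad(st)^m\le v\le(st)^{m-k-1}$$
show that $u,v\in J$. By (3), $(ts)^m\in J_N$. Thus $\tau_N(st)=1$ implies $\tau_N(ts)=1$. The converse follows by interchanging $s$ and $t$.

2. If $\tau_N(s)=1$, then $s\ge s^m\in J$ for some $m$, and so $s\in J$ by the hypothesis. We may therefore assume that $s=(i,g,\lambda)\in J$.

If $p_{\lambda i}=0$, then $s\notin J_N$, and all the powers $s^m$ with $m\ge2$ lie strictly below $J$. If $p_{\lambda i}\ne0$, then $s^m=(i,(gp_{\lambda i})^{m-1}g,\lambda)$. This element belongs to $J_N$ iff $(gp_{\lambda i})^m\in N$. The last inclusion holds for all large $m$ iff $gp_{\lambda i}\in N$. $\Box$

Let $\varepsilon\in M_n(KM)$. Choose finite sets $I_0\subseteq I$ and $\Lambda_0\subseteq\Lambda$ such that $J\cap{\rm supp}(\varepsilon)\subseteq I_0\times G\times\Lambda_0$. Define an $I_0\times\Lambda_0$ block matrix $E$ and a $\Lambda_0\times I_0$ block matrix $P$, with blocks in $M_n(KG)$, by
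$$E_{i\lambda}:=\sum_{g\in G}\varepsilon_{(i,g,\lambda)}\,g,\qquad P_{\lambda i}:=p_{\lambda i}1_n.\tag{4}$$
Writing ${\rm Tr}$ for the usual trace on $M_n(K)$, we have
$${\rm tr}_N(EP)=\sum_{s\in J_N}{\rm Tr}(\varepsilon_s).\tag{5}$$

**Proposition 2.6.** *Let $K$ be a commutative ring, let $\alpha,\beta\in M_n(KM)$ satisfy $\alpha\beta=1$, and let $\varepsilon:=1-\beta\alpha$. Suppose that no element of ${\rm supp}(\varepsilon)$ lies strictly above $J$. Then*

1. *$EPE=E$. In particular, $EP$ is an idempotent, and it is nonzero if $E\ne0$.*
2. *${\rm tr}_N(EP)=0$ for every normal subgroup $N$ of $G$.*

*Proof.* 1. The matrix $\varepsilon$ is an idempotent. For $s\in J$, only pairs $u,v\in J$ contribute to (1). By (2), the equalities (1) for $s\in J$ say precisely that $E=EPE$.

2. Consider the linear functional
$$T:M_n(KM)\to K,\qquad\gamma\mapsto\sum_{s\in M}\tau_N(s){\rm Tr}(\gamma_s).$$
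By Lemma 2.5.(1),
$$T(\alpha\beta)=\sum_{s,t}\tau_N(st){\rm Tr}(\alpha_s\beta_t)=\sum_{s,t}\tau_N(ts){\rm Tr}(\beta_t\alpha_s)=T(\beta\alpha).$$
Since $\varepsilon=\alpha\beta-\beta\alpha$, we get $T(\varepsilon)=0$. On the other hand, $T(\varepsilon)={\rm tr}_N(EP)$, by Lemma 2.5.(2) and (5). $\Box$

**The criterion.**

**Theorem 2.7.** *Let $M$ be a monoid and $K$ be a field of characteristic zero. The following statements are equivalent.*

1. *The algebra $KM$ is stably finite.*
2. *The algebra $KM$ is directly finite.*
3. *$M$ is isomorphic to a submonoid of the multiplicative monoid of a directly finite ring.*
4. *$M$ satisfies* (Q).
5. *$M$ has no bicyclic subsemigroup, and every recurrent $\mathcal J$-class of $M$ contains an idempotent.*

*Proof.* The implications $(1\Rightarrow2\Rightarrow3)$ are obvious. The implication $(3\Rightarrow4)$ is Lemma 2.1.(2), and $(4\Rightarrow5)$ is Lemma 2.2.

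$(5\Rightarrow1)$ Suppose that $\alpha\beta=1$ in $M_n(KM)$ and $\varepsilon:=1-\beta\alpha\ne0$. The support of $\varepsilon$ is finite, so we can choose a class $J$ that is maximal among the $\mathcal J$-classes meeting it. By Lemma 2.3, $J$ is recurrent. Hence it contains an idempotent, and Theorem 2.4 applies.

The matrix $E$ in (4) is nonzero, since $J$ meets ${\rm supp}(\varepsilon)$. By Proposition 2.6, $EP$ is a nonzero idempotent matrix over $KG$ with ${\rm tr}_1(EP)=0$. This contradicts Theorem 1.1. $\Box$

Recall that an element $s\in M$ is *regular* if $s\in sMs$. In that case its $\mathcal J$-class contains an idempotent. A monoid is *regular* if all its elements are. A monoid is *left stable* if $s\in Mt$ and $t\le s$ imply $t\in Ms$. *Right stable* monoids are defined dually.

**Corollary 2.8.** *Let $K$ be a field of characteristic zero.*

1. *If $RM$ is directly finite for some nonzero ring $R$, then $KM$ is stably finite.*
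2. *Suppose that every element of $M$ has a regular positive power, for example, that $M$ is a regular or an inverse monoid. Then $KM$ is stably finite iff $M$ has no bicyclic subsemigroup.*
3. *If $M$ is periodic, left or right stable, or left or right cancellative, then $KM$ is stably finite.*
4. *The class of monoids $M$ for which $KM$ is directly finite is closed under arbitrary direct products.*

*Proof.* 1. The monoid $M$ embeds in the multiplicative monoid of $RM$.

2. If $st=s$ with $s,t\in J$, then $st^m=s$, and so $t^m\in J$ for all $m\ge1$. One of these powers is regular. Thus every recurrent class contains an idempotent, and Theorem 2.7 applies.

3. A periodic monoid has no bicyclic subsemigroup, and each of its elements has an idempotent power. So statement 2 applies to it. In the remaining cases we verify statement 5 of Theorem 2.7, which is left-right symmetric.

Let $M$ be left stable. If $p,q$ generated a bicyclic subsemigroup with identity $e=pq$, then $qp\in Me$ and $e=p(qp)q\le qp$. This would give $e\in Mqp$, and hence $e=eqp=qp$, a contradiction. If $st=s$ with $s,t\in J$, then $t=rs$ for some $r\in M$, and so $t^2=rst=rs=t$.

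Let $M$ be left cancellative. Its only idempotent is $1$, so it has no bicyclic subsemigroup. Also, $st=s$ implies $t=1$.

4. Condition (Q) is preserved by direct products. $\Box$

**A monoid with a single idempotent.** The second half of statement 5 in Theorem 2.7 cannot be dropped.

**Proposition 2.9.** *Let*
$$M:=\langle a_1,a_2,c_1,c_2\mid a_1c_1=a_1,\ \ a_2c_2=a_2,\ \ a_1c_2=c_2,\ \ a_2c_1=c_1\rangle.$$

1. *The only idempotent of $M$ is $1$. In particular, $M$ has no bicyclic subsemigroup.*
2. *For every nonzero ring $R$, the ring $RM$ is not directly finite.*

*Proof.* 1. Read from left to right, the four relations shorten words, and their left-hand sides do not overlap. So each element of $M$ has a unique normal form $uv$, where $u$ is a word in $c_1,c_2$ and $v$ is a word in $a_1,a_2$. A nonempty word never reduces to the empty word.

Let $uv$ be a nonempty normal form, and let $u'v'$ be the normal form of $vu$. Then $u'v'$ is nonempty, and $(uv)^2$ has the normal form $uu'v'v$. This word is longer than $uv$, so $uv$ is not an idempotent.

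2. The relations give $(a_1+a_2)(c_1+c_2)=a_1+a_2+c_1+c_2$. Therefore
$$(a_1+a_2-1)(c_1+c_2-1)=1.$$
In the opposite product, the normal form $c_1a_1$ occurs with coefficient $1$. $\Box$

For a field $K$, the algebra $KM$ of this monoid therefore contains an infinite system of matrix units, by Jacobson's theorem [4]. By the theorem of [2] quoted in the Introduction, $M$ is not surjunctive.

## 3. The algebras $\ell^1(M)$ and the algebras $KM$ in prime characteristic

In this section, the traces $\tau_N$ are applied in two further situations. For $\ell^1(M)$, supports are infinite, and a maximal $\mathcal J$-class is found by a norm estimate. In prime characteristic, Theorem 1.1 is replaced by a comparison of ranks and traces over the rings $\mathbb Z/p^r\mathbb Z$.

**The Banach algebra $\ell^1(M)$.**

**Theorem 3.1.** *Suppose that every $\mathcal J$-class $J$ with $J\cap JJ\ne\emptyset$ contains an idempotent. Then $\ell^1(M)$ is stably finite iff $M$ has no bicyclic subsemigroup. In particular, this criterion holds for all regular monoids.*

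*Proof.* Necessity follows from the example in the Introduction. Assume that $M$ has no bicyclic subsemigroup. Give $M_n(\ell^1(M))$ the Banach algebra norm $\|\gamma\|:=\sum_s\|\gamma_s\|$, where $M_n(\mathbb C)$ has the operator norm. Suppose that $\alpha\beta=1$ and $\varepsilon:=1-\beta\alpha\ne0$.

First we find a maximal class. For $s\in{\rm supp}(\varepsilon)$, the matrices whose coefficients vanish on $\{t\mid t\ge s\}$ form a closed ideal. The image of $\varepsilon$ in the quotient is a nonzero idempotent, so its norm is at least $1$. That is,
$$\sum_{t\ge s}\|\varepsilon_t\|\ge1.$$
Choose a finite set $A\subseteq{\rm supp}(\varepsilon)$ with $\sum_{t\notin A}\|\varepsilon_t\|<1$. Then every $s\in{\rm supp}(\varepsilon)$ satisfies $s\le t$ for some $t\in A$. So a class $J$ that is maximal among the classes meeting $A$ is also maximal among those meeting ${\rm supp}(\varepsilon)$. By (1), $J\cap JJ\neq\emptyset$, and Theorem 2.4 applies to $J$. Take $N=\{1\}$.

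Let $\mathcal B$ be the Banach algebra of absolutely convergent sums $\sum_{s\in J}\gamma_ss$, in which products that leave $J$ are replaced by zero. By (1), the restriction $\varepsilon_J$ of $\varepsilon$ to $J$ is a nonzero idempotent of $\mathcal B$. By (3), the functional
$$\theta(\gamma):=\sum_{s\in J_N}{\rm Tr}(\gamma_s)$$
is a trace on $\mathcal B$. The function $\tau_N$ is bounded, so all the sums in the proof of Proposition 2.6.(2) converge absolutely. That proof gives $\theta(\varepsilon_J)=0$.

Next we pass to finitely many indices. For finite sets $I_0\subseteq I$ and $\Lambda_0\subseteq\Lambda$, the elements supported on $I_0\times G\times\Lambda_0$ form a closed subalgebra $\mathcal B_0$ of $\mathcal B$. Let $\gamma\in\mathcal B_0$ be the restriction of $\varepsilon_J$ to this set. As $I_0$ and $\Lambda_0$ increase, $\gamma\to\varepsilon_J$ and $\delta:=\gamma^2-\gamma\to0$. When $\|\delta\|<1/4$, the binomial series defines an element
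$$f:=\tfrac12+\left(\gamma-\tfrac12\right)(1+4\delta)^{-1/2}$$
of the unitization of $\mathcal B_0$. It is an idempotent, since $(\gamma-\frac12)^2=\frac14(1+4\delta)$. Its scalar part is zero, so $f\in\mathcal B_0$. Moreover, $f\to\varepsilon_J$.

The element $w:=f\varepsilon_J+(1-f)(1-\varepsilon_J)$ tends to $1$ and satisfies $fw=w\varepsilon_J$. For sufficiently large $I_0$ and $\Lambda_0$ it is invertible in the unitization of $\mathcal B$. Then $f\neq0$ and $\theta(f)=\theta(\varepsilon_J)=0$.

Finally, apply (4) to $f$. This gives a nonzero finite matrix $E$ over $\ell^1(G)$ with $EPE=E$. By (5), the nonzero idempotent $EP$ has ${\rm tr}_1(EP)=\theta(f)=0$. This contradicts Theorem 1.1. $\Box$

**Prime characteristic.**

**Theorem 3.2.** *Let $K$ be any field, and suppose that all subgroups of $M$ are residually finite. Then the five statements of Theorem 2.7 are equivalent.*

*Proof.* The characteristic was used only in the implication $(5\Rightarrow1)$. So let ${\rm char}(K)=p>0$ and assume statement 5. Suppose that $\alpha\beta=1$ in $M_n(KM)$ and $\varepsilon:=1-\beta\alpha\ne0$.

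We may assume that $K=\mathbb F_p$. Indeed, take the subring of $K$ generated by the coefficients of $\alpha$ and $\beta$ and the inverse of one nonzero coefficient of $\varepsilon$. Its quotient by a maximal ideal is a finite field, over which $\varepsilon$ remains nonzero. This field embeds in a matrix algebra over $\mathbb F_p$, so it suffices to increase $n$.

Let $J$ be maximal among the classes meeting ${\rm supp}(\varepsilon)$. By Lemma 2.3, $J$ is recurrent, so Theorem 2.4 applies. The matrix $E$ in (4) is nonzero. Since $G$ is residually finite, it has a normal subgroup $N$ of finite index such that the image $\overline E$ of $E$ over $\mathbb F_p[G/N]$ is nonzero.

Let $d>0$ be the rank of $\overline E$, viewed as an $\mathbb F_p$-linear map on columns over $\mathbb F_p[G/N]$. Enlarging $I_0$ and $\Lambda_0$ only adds zero rows and columns to $E$, so it does not change $d$. Fix $r$ with $p^r>d$, and put $Z:=\mathbb Z/p^r\mathbb Z$.

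Lift $\alpha,\beta$ to matrices $\alpha',\beta'\in M_n(ZM)$. The product $\alpha'\beta'$ is congruent to $1$ modulo $p$, and so it is invertible. Replacing $\beta'$ by $\beta'(\alpha'\beta')^{-1}$, we may assume that $\alpha'\beta'=1$. Then $\varepsilon':=1-\beta'\alpha'$ is an idempotent that lifts $\varepsilon$.

The elements of $M$ that do not lie strictly above $J$ span an ideal of $ZM$. Modulo this ideal, $\varepsilon'$ is an idempotent divisible by $p$, hence it is zero. So no element of ${\rm supp}(\varepsilon')$ lies strictly above $J$. Enlarge $I_0$ and $\Lambda_0$ if necessary, and let $E'$ be the matrix (4) for $\varepsilon'$. By Proposition 2.6, $E'P$ is an idempotent and ${\rm tr}_N(E'P)=0$.

Let $\pi$ be the $Z$-linear idempotent induced by $E'P$ on columns over $Z[G/N]$. Its trace is
$$|G/N|\cdot{\rm tr}_N(E'P)=0.$$
Since $Z$ is a local ring, the image and the kernel of $\pi$ are free. So the trace of $\pi$ is the class in $Z$ of the rank of its image. This rank equals the $\mathbb F_p$-rank of the reduction $\overline E\,\overline P$ of $\pi$ modulo $p$. Since $\overline E\,\overline P\,\overline E=\overline E$, the rank is $d$. Hence $p^r$ divides $d$, which contradicts $0<d<p^r$. $\Box$

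Unlike Theorem 2.7, the two theorems of this section do not cover all monoids. I do not know whether (Q) always implies that $\ell^1(M)$ is stably finite. Nor do I know whether residual finiteness in Theorem 3.2 can be replaced by stable finiteness of $KG$ for all subgroups $G$ of $M$.
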